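\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BH{\mathbb H}
\def\BO{\mathbb O}
\def\BP{\mathbb P}
\def\BF{\mathbb F}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\a{\alpha}
\def\b{\beta}
\def\ot{\otimes}
\def\ww{\wedge}
\def\rk{\mathbf R}
\def\brk{\underline{\mathbf R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The real border rank of quaternion multiplication is eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

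\maketitle

\section{Introduction}

Hamilton's formula for the product of two quaternions contains sixteen real
multiplications. It has been known since 1975, through the work of Howell and
Lafon \cite{HL} and de Groote \cite{dG75}, that eight multiplications suffice
and seven do not. The ground field matters here. Over $\BC$ the quaternions
become the $2\times 2$ matrices, which Strassen \cite{St69} multiplies with
seven.

A bilinear map can be a limit of maps that need fewer multiplications than it
does \cite{BCRL}. So one may ask whether the quaternion product can be
approximated arbitrarily well with seven real multiplications. To our knowledge
this has remained open. Such lower bounds are usually proved by finding
polynomials that vanish on the cheaper maps. In this case there are none,
because seven multiplications suffice for a Zariski dense set of
$4\times4\times4$ tensors \cite{Li}.

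\smallskip

Let $A,B,C$ be finite dimensional real vector spaces and let
$\mu:A\times B\to C$ be bilinear. The {\it rank} $\rk(\mu)$ is the least $r$ for
which there is an expression
\begin{equation}\label{decomp}
\mu(a,b)=\sum_{i=1}^r\a_i(a)\b_i(b)c_i,
\qquad \a_i\in A^*,\ \b_i\in B^*,\ c_i\in C .
\end{equation}
The {\it border rank} $\brk(\mu)$ is the least $r$ such that $\mu$ is a limit,
in the Euclidean topology, of real bilinear maps of rank at most $r$. We call
$\mu$ {\it nonsingular} if $\mu(a,b)\neq0$ whenever $a\neq 0$ and $b\neq0$. A
{\it real division algebra} is a space $D$ with a nonsingular product
$D\times D\to D$. We assume neither associativity nor a unit, and we write
$\rk(D)$ and $\brk(D)$ for the rank and border rank of the product. By
\cite{BM,Ke}, $n=\dim D$ is $1$, $2$, $4$ or $8$.

Fiduccia and Zalcstein \cite{FZ} proved that $\rk(D)\geq 2n-1$. Nonsingularity
is an open condition, so also $\brk(D)\geq 2n-1$. For the quaternions $\BH$ this
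leaves the values $7$ and $8$. Our main result decides between them.

\begin{theorem}\label{mainthm}
Every real division algebra $D$ of dimension $n>2$ satisfies $\brk(D)\geq 2n$.
In particular $\brk(\BH)=8$.
\end{theorem}

A rank is {\it typical} for a space of real tensors if it is attained on a
nonempty open set.

\begin{corollary}\label{maincor}
\

i. A real division algebra of dimension $n$ has rank $2n-1$ if and only if
$n\leq 2$.

ii. Both $7$ and $8$ are typical ranks of real $4\times4\times4$ tensors.
\end{corollary}

For associative algebras, part i.\ follows from de Groote's theorem \cite{dG83}
that an associative division algebra of rank $2n-1$ is a field. Part ii.\ may be
compared with the work of Biaggi, Draisma and Eggleston \cite{BDE}, who use a
neighborhood of $\BH$ to show that this format has two typical subranks.

\smallskip

For the octonions $\BO$, Jain \cite{Ja} recently proved $18\leq\rk(\BO)\leq 25$.
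The lower bound there uses the rank of a special pencil of matrices. That rank
drops under perturbation, so the argument does not apply to border rank. The
substitution method together with Strassen's commutator bound \cite{St83} gives
$\brk(\BO)\geq17$. We improve both lower bounds, although we do not determine
either quantity.

\begin{theorem}\label{octthm}
$\brk(\BO)\geq 18$ and $\rk(\BO)\geq 19$.
\end{theorem}

Over an arbitrary field, border rank is defined using a formal parameter in
place of a limit (see \S\ref{fieldsect}). Lysikov \cite{Ly} showed that a
quaternion division algebra in characteristic different from two has rank $8$.
The same is true of its border rank.

\begin{theorem}\label{fieldthm}
A quaternion division algebra over any field $k$ has border rank at least $8$
over $k$. Equality holds if $\operatorname{char}k\neq2$.
\end{theorem}

Our method is to look for a $3\times 3$ block on which $\mu$ is symmetric. For a
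single summand of \eqref{decomp}, being symmetric on a given block is a condition
of codimension two. A calculation with Stiefel--Whitney classes shows that when
$r$ is small, some real block satisfies all $r$ conditions. The symmetric blocks
are the kernel vectors of the matrices underlying Strassen's equations
\cite{St83}, in their formulation as Koszul flattenings \cite{LO}. These matrices
are ordinarily used one at a time, and the gain here comes from the topology of
the whole family. Applying cohomology mod $2$ to nonsingular bilinear maps is an
idea of Stiefel \cite{Sti} and Hopf \cite{Ho41}, and it was Hopf \cite{Ho40} who
found that symmetry gives further obstructions.

In \S\ref{blocksect} we collect the linear algebra of symmetric blocks. In
\S\ref{classsect} we construct cohomology classes that must vanish if
$\rk(\mu)\leq r$. In \S\ref{casesect} we evaluate them in dimensions four and
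eight, which proves the statements about real border rank. The bound
$\rk(\BO)\geq19$ is proved in \S\ref{ranksect}, using the same matrices over a
complex parameter space, and Theorem \ref{fieldthm} is proved in
\S\ref{fieldsect}.

\section{Symmetric blocks of bilinear maps}\label{blocksect}

Let $\mu:A\times B\to C$ be bilinear and let $E\subset A$ be a three dimensional
subspace. Define
$$
K_E:\Hom(E,B)\to\Lambda^2E^*\ot C,\qquad
K_E(\phi)(x,y)=\mu(x,\phi y)-\mu(y,\phi x).
$$
A {\it symmetric block} of $\mu$ is a pair $(E,\phi)$ with $\phi\neq0$ and
$K_E(\phi)=0$. This makes sense over any field.

\begin{lemma}\label{alignlem}
Let $\mu$ be given by \eqref{decomp} and let $0\neq\phi\in\Hom(E,B)$. If for
every $i$ the forms $\a_i|_E$ and $\b_i\circ\phi$ are linearly dependent, then
$(E,\phi)$ is a symmetric block of $\mu$.
\end{lemma}

\begin{proof}
We have $K_E(\phi)=\sum_i\big(\a_i|_E\ww(\b_i\circ\phi)\big)\ot c_i$.
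\end{proof}

Call $\mu$ {\it orthogonal} if $A,B,C$ are Euclidean spaces, $\dim B=\dim C$, and
$|\mu(a,b)|=|a|\,|b|$ for all $a,b$. The products of $\BH$ and $\BO$ are
orthogonal. Writing $L_a=\mu(a,\cdot)$ and polarizing gives
\begin{equation}\label{hurwitz}
L_a^tL_{a'}+L_{a'}^tL_a=2\langle a,a'\rangle\Id .
\end{equation}
We extend $\mu$ and the inner products complex bilinearly to
$A_{\BC},B_{\BC},C_{\BC}$, where \eqref{hurwitz} continues to hold.

\begin{lemma}\label{orthlem}
Let $\mu$ be orthogonal and let $E\subset A_{\BC}$ have dimension three.

i. If $\langle\,,\rangle$ is nondegenerate on $E$, then $K_E$ is an isomorphism.
In particular $\mu$ has no real symmetric block.

ii. If $\langle\,,\rangle$ has rank two on $E$, then
$\dim\ker K_E=\frac12\dim B$, and every $\phi\in\ker K_E$ vanishes on the radical
of $E$.
\end{lemma}

\begin{proof}
Choose an orthogonal basis $e_1,e_2,e_3$ of $E$ with
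$\langle e_1,e_1\rangle=\langle e_2,e_2\rangle=1$. By \eqref{hurwitz},
$L_{e_1}^t=L_{e_1}^{-1}$. For $a\perp e_1$ put $J_a=L_{e_1}^{-1}L_a$. Then
\eqref{hurwitz} gives $J_a^t=-J_a$ and
$$
J_aJ_{a'}+J_{a'}J_a=-2\langle a,a'\rangle\Id\qquad(a,a'\perp e_1).
$$
Write $J_j=J_{e_j}$ and $b_j=\phi(e_j)$. The equation $K_E(\phi)=0$ reads
$$
b_2=J_2b_1,\qquad b_3=J_3b_1,\qquad J_2b_3=J_3b_2 .
$$
Since $J_2$ is invertible and anticommutes with $J_3$, the third equation is
equivalent, given the other two, to $J_3b_1=0$. Thus $\ker K_E\simeq\ker J_3$,
and $\phi(e_3)=0$ for all $\phi\in\ker K_E$.

In case i., $J_3$ is invertible. So $K_E$ is injective, and its source and target
have the same dimension.

In case ii., $e_3$ spans the radical and $J_3^2=0$. Choose $a\perp e_1$ with
$\langle a,e_3\rangle=1$. If $J_3b=0$, then $J_3J_ab=-2b$. Hence the kernel of
$J_3$ equals its image, and so has dimension $\frac12\dim B$.
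\end{proof}

For a general nonsingular map we have less information, and we use it as follows.
Let $E$ be a three dimensional Euclidean space. Identify the symmetric tensors
$S^2E\subset E\ot E$ with the self-adjoint operators on $E$, and let $S^2_0E$ be
the five dimensional space of those of trace zero. For $S\in S^2_0E$ let
$\lambda(S)$ be the middle eigenvalue, and set
$$
\rho(S)=S-\lambda(S)\Id .
$$
The map $\rho$ is continuous. It satisfies $\rho(tS)=t\rho(S)$ for all $t\in\BR$,
negative $t$ included, because reversing the order of three eigenvalues leaves
the middle one in place. For $E\subset A$ and $\phi\in\Hom(E,B)$, let
$\mu_\phi:E\ot E\to C$ be the linear map $x\ot y\mapsto\mu(x,\phi y)$.

\begin{lemma}\label{nonsinglem}
Let $(E,\phi)$ be a real symmetric block of a nonsingular map $\mu$. Then
$\mu_\phi(\rho(S))\neq0$ for all nonzero $S\in S^2_0E$.
\end{lemma}

\begin{proof}
First, $\phi$ is injective. For if $\phi x=0$ with $x\neq0$, then
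$\mu(x,\phi y)=\mu(y,\phi x)=0$ for all $y\in E$, which forces $\phi=0$.

The operator $\rho(S)$ is nonzero and its middle eigenvalue is zero. Thus
$\rho(S)=p^2\,e\ot e-q^2\,e'\ot e'$ with $e,e'$ orthonormal and $p,q\in\BR$ not
both zero. Put $x=pe+qe'$ and $y=pe-qe'$. Both are nonzero, and
$\rho(S)=\frac12(x\ot y+y\ot x)$. By symmetry
$\mu_\phi(\rho(S))=\mu(x,\phi y)\neq0$.
\end{proof}

\section{Cohomology classes that obstruct rank $r$}\label{classsect}

All cohomology has coefficients in $\BF_2$, and we suppress pullbacks from the
notation. Let $V$ be a real vector bundle of rank $d$ on a compact manifold $X$.
We use three standard facts, see \cite{Hu,MS}.

\begin{itemize}
\item If $V$ has a continuous section without zeros, then $w_d(V)=0$.
\item If $\ell$ is a line bundle with $w_1(\ell)=y$, then
$w_d(\Hom(\ell,V))=\sum_jw_j(V)y^{d-j}$.
\item If $\BP V$ is the bundle of lines in $V$ and $y$ is the class of its
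tautological line bundle, then
$H^*(\BP V)=H^*(X)[y]/\big(\sum_jw_j(V)y^{d-j}\big)$.
\end{itemize}

\subsection{The classes for any bilinear map}
Assume $\dim A\geq3$ and fix an inner product on $A$. Let $G$ be the Grassmannian
of three dimensional subspaces of $A$, let $\cE$ be its tautological bundle, and
write $w_j=w_j(\cE)=w_j(\cE^*)$. Set
$$
M=\BP\Hom(\cE,B),\qquad N=M\times_G\BP(S^2_0\cE).
$$
A point of $M$ is a pair $(E,[\phi])$, and a point of $N$ is a triple
$(E,[\phi],[S])$. Let $\cL$ and $\cL'$ be the line bundles with fibers $\BR\phi$
and $\BR S$. Put
$$
h=w_1(\cL),\qquad z=w_1(\cL'),\qquad f=h^2+w_1h+w_2 .
$$
None of these depends on $\mu$.

\begin{proposition}\label{obstrprop}
Let $\mu:A\times B\to C$ satisfy $\brk(\mu)\leq r$.

i. If $\mu$ has no real symmetric block, then $f^{r-j}w_3^j=0$ in $H^*(M)$ for
$0\leq j\leq r$.

ii. If $\mu$ is nonsingular, then $f^r(z+h)^{\dim C}=0$ in $H^*(N)$.
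\end{proposition}

\begin{proof}
The hypotheses of i.\ and ii.\ are open conditions on $\mu$, because $M$ and
$\BP A\times\BP B$ are compact. Replacing $\mu$ by a nearby map, we may therefore
assume that it has an expression \eqref{decomp}. Zero summands are allowed.

Let $X=M$ in case i.\ and $X=N$ in case ii. Let $Y$ be the fiber product over $X$
of $r$ copies of $\BP(\BR\oplus\cL)$. Let $\ell_i\subset\BR\oplus\cL$ be the
tautological line bundle of the $i$-th copy and put $y_i=w_1(\ell_i)$. Then
$y_i^2=hy_i$, and the square-free monomials in $y_1,\dots,y_r$ form a basis of
$H^*(Y)$ over $H^*(X)$.

Define a section $\sigma_i$ of $\Hom(\ell_i,\cE^*)$ by
$$
\sigma_i(s,\psi)=s\,\a_i|_E+\b_i\circ\psi,\qquad
(s,\psi)\in\ell_i\subset\BR\oplus\BR\phi .
$$
At a zero of $\sigma_i$, the forms $\a_i|_E$ and $\b_i\circ\phi$ are linearly
dependent. By Lemma \ref{alignlem}, $(E,\phi)$ is a symmetric block at every
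common zero of $\sigma_1,\dots,\sigma_r$. The top Stiefel--Whitney class of
$\Hom(\ell_i,\cE^*)$ is
$$
y_i^3+w_1y_i^2+w_2y_i+w_3=y_if+w_3 .
$$

In case i.\ the $\sigma_i$ have no common zero, so $\prod_i(y_if+w_3)=0$. The
coefficient of $y_1\cdots y_{r-j}$ in this product is $f^{r-j}w_3^j$.

In case ii.\ define a section $\tau$ of $\Hom(\cL\ot\cL',C)$ by
$\tau(\phi\ot S)=\mu_\phi(\rho(S))$. It is well defined because
$\rho(tS)=t\rho(S)$ for all real $t$, and it is continuous. By Lemma
\ref{nonsinglem}, the sections $\sigma_1,\dots,\sigma_r,\tau$ have no common
zero. Hence
$$
(z+h)^{\dim C}\prod_{i=1}^r(y_if+w_3)=0 .
$$
Now take the coefficient of $y_1\cdots y_r$.
\end{proof}

\subsection{The classes when the dimension is a power of two}
Let $\dim A=\dim B=n$, with $n\geq4$ a power of two.

\begin{lemma}\label{divlem}
For a polynomial $p\in H^*(G)[h]$, the class $f^np$ is zero in $H^*(M)$ if and
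only if the coefficients of $1,h,\dots,h^{n-1}$ in $p$ are all zero.
\end{lemma}

\begin{proof}
The bundle $\Hom(\cE,B)$ is a sum of $n$ copies of $\cE^*$. So $H^*(M)$ is the
quotient of the polynomial ring $H^*(G)[h]$ by
$$
(h^3+w_1h^2+w_2h+w_3)^n=(hf+w_3)^n=h^nf^n+w_3^n=h^nf^n .
$$
Here $w_3^n=0$ because $\dim G=3(n-3)$. Since $f$ is monic in $h$, it is not a
zero divisor in $H^*(G)[h]$. Thus $h^nf^n$ divides $f^np$ if and only if $h^n$
divides $p$.
\end{proof}

Write $[h^j]p$ for the coefficient of $h^j$ in $p$. From
$$
f^2=h^4+w_1^2h^2+w_2^2,\qquad f^4=h^8+w_1^4h^4+w_2^4
$$
we read off
\begin{equation}\label{coeffs}
[h^3]f^3=w_1^3,\qquad [h^6]f^6=w_1^6,\qquad [h^7]f^7=w_1^7 .
\end{equation}

\subsection{Some products in $H^*(G)$}
By the splitting principle we may write $w_j$ as the $j$-th elementary symmetric
polynomial in $t_1,t_2,t_3$, where $t_i$ is the class of a line subbundle of
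$\cE$ on the flag bundle. The Schur polynomials $s_\lambda(t_1,t_2,t_3)$, with
$\lambda$ contained in the $3\times(n-3)$ rectangle, form a basis of $H^*(G)$.
They multiply by the usual Schubert calculus reduced mod $2$ \cite{Ch}. In
particular, Pieri's rule gives
\begin{equation}\label{pieri}
\int_G s_\lambda\,w_1^{3(n-3)-|\lambda|}\equiv d_{\lambda^c}\pmod 2,
\end{equation}
where $\lambda^c$ is the partition complementary to $\lambda$ in the rectangle and
$d_\nu$ is the number of standard Young tableaux of shape $\nu$.

\begin{lemma}\label{schubertlem}
If $n=4$, then $w_1^3\neq0$. If $n=8$, then
$$
w_1^8=0,\qquad w_1^6w_3^3\neq0,\qquad w_1^7w_2^4\neq0 .
$$
\end{lemma}

\begin{proof}
For $n=4$ apply \eqref{pieri} with $d_{111}=1$.

Let $n=8$. Each $t_i$ is pulled back from $\BR\BP^7$, so
$w_1^8=t_1^8+t_2^8+t_3^8=0$. Next, $w_3^3=s_{333}$, and $d_{222}=5$ is odd.
Finally, Pieri's rule in three variables gives
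$$
w_2^4=s_{440}+3s_{431}+2s_{422}+3s_{332} .
$$
The complementary partitions in the $3\times5$ rectangle are $511$, $421$, $331$
and $322$. By the hook length formula,
$$
d_{511}+3d_{421}+2d_{331}+3d_{322}=15+3\cdot35+2\cdot21+3\cdot21=225,
$$
which is odd.
\end{proof}

\section{The cases of dimension four and eight}\label{casesect}

\begin{proposition}\label{fourprop}
A nonsingular map $\BR^4\times\BR^4\to\BR^4$ has border rank at least $8$.
\end{proposition}

\begin{proof}
Otherwise Proposition \ref{obstrprop}.ii gives $f^7(z^4+h^4)=0$. The classes
$1,z,\dots,z^4$ form a basis of $H^*(N)$ over $H^*(M)$, so $f^7=0$ in $H^*(M)$.
But $f^7=f^4\cdot f^3$, and $[h^3]f^3=w_1^3\neq0$ by \eqref{coeffs} and Lemma
\ref{schubertlem}. This contradicts Lemma \ref{divlem}.
\end{proof}

\begin{proposition}\label{eightprop}
A nonsingular map $\BR^8\times\BR^8\to\BR^8$ has border rank at least $16$.
\end{proposition}

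\begin{proof}
Otherwise Proposition \ref{obstrprop}.ii gives $f^{15}(z^8+h^8)=0$. We express
$z^8$ in the basis $1,z,\dots,z^4$. We have $S^2\cE=S^2_0\cE\oplus\BR$, and the
square of a real line bundle is trivial. Therefore
$$
w(S^2_0\cE)=\prod_{i<j}(1+t_i+t_j)=1+u+v,
$$
where $u=w_1^2+w_2$ and $v=w_1w_2+w_3$. Hence
\begin{align*}
z^5&=uz^3+vz^2, & z^6&=uz^4+vz^3,\\
z^7&=vz^4+u^2z^3+uvz^2, & z^8&=u^2z^4+v^2z^2 .
\end{align*}
Taking the coefficient of $z^4$, we get $f^8\cdot f^7u^2=0$ in $H^*(M)$. By
\eqref{coeffs} and Lemma \ref{schubertlem},
$$
[h^7](f^7u^2)=w_1^7(w_1^4+w_2^2)=w_1^7w_2^2 .
$$
This class is nonzero, since its product with $w_2^2$ is nonzero. Again Lemma
\ref{divlem} gives a contradiction.
\end{proof}

These two propositions and the upper bound $\rk(\BH)\leq8$ of \cite{HL} prove
Theorem \ref{mainthm}.

\begin{proof}[Proof of Corollary \ref{maincor}]
For $n>2$, part i.\ follows from Theorem \ref{mainthm}. For $n\leq2$ it follows
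from the bound of \cite{FZ}, since every real $2\times2\times2$ tensor has rank at
most $3$.

For part ii., the generic complex rank of the format is $7$ \cite{Li}. The least
typical real rank equals the generic complex rank \cite{BT}, so $7$ is typical.
The nonsingular maps form a nonempty open set, which rank divides into finitely
many semialgebraic pieces. One piece has nonempty interior, so by Proposition
\ref{fourprop} some rank $\geq8$ is typical. Finally, every integer between two
typical ranks is typical \cite{BBO}.
\end{proof}

For the octonions themselves we can use the first part of Proposition
\ref{obstrprop}.

\begin{proposition}\label{octborder}
$\brk(\BO)\geq18$.
\end{proposition}

\begin{proof}
By Lemma \ref{orthlem}.i, $\BO$ has no real symmetric block. If
$\brk(\BO)\leq17$, then Proposition \ref{obstrprop}.i with $j=3$ gives
$f^8\cdot f^6w_3^3=0$. But $[h^6](f^6w_3^3)=w_1^6w_3^3\neq0$, which contradicts
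Lemma \ref{divlem}.
\end{proof}

\section{The rank of octonion multiplication}\label{ranksect}

For an exact expression \eqref{decomp} we may also use the complex subspaces $E$
on which $K_E$ drops rank. The fact that the expression is real enters through
the following lemma.

\begin{lemma}\label{reallem}
Let $\mu$ be orthogonal, with a real expression \eqref{decomp}. Let
$E\subset A_{\BC}$ be a three dimensional subspace on which $\langle\,,\rangle$
has rank two, and let $\phi\in\Hom(E,B_{\BC})$. If $\b_i\circ\phi$ is a multiple
of $\a_i|_E$ for every $i$, then $\phi=0$.
\end{lemma}

\begin{proof}
Let $e$ span the radical of $E$. We have $K_E(\phi)=0$ by the formula in the proof
of Lemma \ref{alignlem}, so $\phi(e)=0$ by Lemma \ref{orthlem}.ii. Write
$\b_i\circ\phi=x_i\,\a_i|_E$ with $x_i\in\BC$. Evaluating at $e$ gives
$x_i\a_i(e)=0$.

Now let $b\in\phi(E)$. For each $i$, either $\a_i(e)=0$ or $\b_i(b)=0$. Because
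$\a_i$ and $\b_i$ are real, this remains true when each of $e$ and $b$ is replaced
by its real or its imaginary part. If $b\neq0$, we obtain nonzero real vectors
$a',b'$ with $\mu(a',b')=0$, which is impossible.
\end{proof}

\begin{theorem}\label{sevenm}
Let $\mu:\BR^4\times\BR^{4m}\to\BR^{4m}$ be orthogonal, $m\geq1$. Then
$\rk(\mu)\geq7m+1$.
\end{theorem}

This completes the proof of Theorem \ref{octthm}, as follows. In an expression
\eqref{decomp} for $\BO$ the $\a_i$ span $\BO^*$. Choose four independent ones and
restrict the first argument to their common kernel. The result is an orthogonal
map $\BR^4\times\BR^8\to\BR^8$ of rank at most $r-4$. Hence $r-4\geq15$.

To prove Theorem \ref{sevenm}, suppose that $\rk(\mu)\leq7m$. After adding
summands with $\a_i\neq0$ and $\b_i=0$ if necessary, we have an expression
\eqref{decomp} with $r=7m$ and all $\a_i\neq0$. We will construct two isomorphic
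sheaves on complex projective $3$-space with different Euler characteristics.

\subsection{Factoring the maps $K_E$}
Let $P\simeq\BC\BP^3$ be the variety of three dimensional subspaces of $A_{\BC}$.
In this section $\cE$ denotes its tautological bundle. There are exact sequences
\begin{equation}\label{euler}
0\to\cE\to\cO^4\to\cO(1)\to0,\qquad 0\to\cO(-1)\to\cO^4\to\cE^*\to0,
\end{equation}
and $\Lambda^2\cE^*\simeq\cE(1)$. The subspaces on which $\langle\,,\rangle$ is
degenerate form a smooth quadric $Q=\{q=0\}\subset P$, and on each of them the
form has rank exactly two. Each $\a_i$ defines a section of $\cE^*$ that vanishes
only at the point $p_i=\ker\a_i$. This point is real, so $p_i\notin Q$.

Set
$$
\cF=\cE^*\ot B_{\BC},\qquad
\cH=\bigoplus_{i=1}^r\cE^*/\cO\a_i,\qquad
\cG=\Lambda^2\cE^*\ot C_{\BC}.
$$
The bundles $\cF$ and $\cG$ have rank $12m$. The sheaf $\cH$ is locally free of
rank $14m$ on $P^0=P\setminus\{p_1,\dots,p_r\}$. Define
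\begin{align*}
\iota&:\cF\to\cH, & \iota(\phi)&=(\b_i\circ\phi)_i,\\
\pi&:\cH\to\cG, & \pi\big((\xi_i)_i\big)&=\sum_i(\a_i\ww\xi_i)\ot c_i .
\end{align*}
On the fiber at $E$, the composite $\pi\iota$ is $K_E$. By Lemma
\ref{orthlem}.i it is an isomorphism off $Q$, and so
\begin{equation}\label{split}
\cH=\iota(\cF)\oplus\ker\pi\qquad\text{on }P\setminus Q .
\end{equation}

Let $E\in Q$. By Lemma \ref{reallem}, $\iota$ is injective on the fiber at $E$. We
claim that $\pi$ is surjective on this fiber. After a choice of volume form on
$E$, the wedge product identifies the dual of $\Lambda^2E^*\ot C_{\BC}$ with
$\Hom(E,C^*_{\BC})$. An element $\psi$ of this space annihilates the image of
$\pi$ if and only if $\a_i|_E\ww(c_i\circ\psi)=0$ for all $i$. As $\a_i|_E\neq0$,
this says that each $c_i\circ\psi$ is a multiple of $\a_i|_E$. The transposed map
$$
A\times C^*\to B^*,\qquad
(a,\gamma)\mapsto L_a^t\gamma=\sum_i\a_i(a)\gamma(c_i)\b_i
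$$
is also orthogonal. Applying Lemma \ref{reallem} to it gives $\psi=0$, which
proves the claim.

We thus have exact sequences of sheaves on all of $P$,
\begin{equation}\label{seqs}
0\to\cF\to\cH\to\cC\to0,\qquad 0\to\cK\to\cH\to\cG\to0 .
\end{equation}
Here $\cC=\coker\iota$ and $\cK=\ker\pi$ are locally free of rank $2m$ on $P^0$.

\subsection{The isomorphism $\cK\simeq\cC(-2)$}
Let $\kappa:\cK\to\cH\to\cC$ be the composite. By \eqref{split} it is an
isomorphism off $Q$.

At $E\in Q$, the fiber of $\cK$ has dimension $2m$ and contains
$\iota(\ker K_E)$. By Lemma \ref{orthlem}.ii and the injectivity of $\iota$, this
subspace also has dimension $2m$. So the fiber of $\cK$ lies in the image of
$\iota$, and $\kappa$ vanishes at $E$. Since $Q$ is reduced and both sheaves are
locally free near $Q$, we may write $\kappa=q\kappa'$ with
$\kappa':\cK\to\cC(-2)$. The map $\kappa'$ is again an isomorphism off $Q$.

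Every point of $Q$ lies on a line that is contained in $P^0$ but not in $Q$. On
such a line, $\cF$, $\cH$ and $\cG$ have degrees $4m$, $7m$ and $8m$. By
\eqref{seqs},
$$
\deg\cK=7m-8m=-m,\qquad\deg\cC(-2)=(7m-4m)-2\cdot2m=-m .
$$
So on this line $\det\kappa'$ is a nonzero section of a line bundle of degree
zero, and it has no zeros. Hence $\kappa'$ is an isomorphism along $Q$ as well.

\subsection{Euler characteristics}
It follows that $\chi(\cK(-1))=\chi(\cC(-3))$. On $P$ we have $\chi(\cO(t))=0$ for
$t=-1,-2,-3$, while $\chi(\cO(-4))=-1$, $\chi(\cO)=1$ and $\chi(\cO(1))=4$. From
\eqref{euler},
$$
\chi(\cE^*(-1))=0,\qquad\chi(\cE^*(-3))=1,\qquad
\chi\big((\Lambda^2\cE^*)(-1)\big)=\chi(\cE)=0 .
$$
Therefore $\chi(\cH(-1))=0$ and $\chi(\cH(-3))=7m$. Now \eqref{seqs} gives
$$
\chi(\cK(-1))=0,\qquad\chi(\cC(-3))=7m-4m=3m .
$$
This contradiction proves Theorem \ref{sevenm}.\qed

\begin{remark}
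Theorem \ref{sevenm} also shows that the map $\BH\times\BH^m\to\BH^m$, which
multiplies a vector by a quaternion, has rank at least $7m+1$. For $m=1$ this is
the lower bound of \cite{dG75,HL}.
\end{remark}

\section{Quaternion algebras over other fields}\label{fieldsect}

Let $k$ be a field and put $F=k((\epsilon))$. A bilinear map over $k$ has border
rank at most $r$ if it is the reduction mod $\epsilon$ of a bilinear map over
$k[[\epsilon]]$ whose rank over $F$ is at most $r$, see \cite[Chapter 15]{BCS}. In
this setting a point of odd degree takes the place of a real point.

\begin{lemma}\label{oddlem}
Let $F$ be any field and let $\mu:F^4\times F^4\to F^4$ have rank at most $7$.
Then $\mu$ has a symmetric block over an extension of $F$ of odd degree.
\end{lemma}

\begin{proof}
Form $G$, $M$, $Y$ and $\sigma_1,\dots,\sigma_7$ as in case i.\ of the proof of
Proposition \ref{obstrprop}, now as smooth projective varieties and algebraic
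sections over $F$. Then $\dim Y=3+11+7=21$, and this is also the rank of
$V=\bigoplus_i\Hom(\ell_i,\cE^*)$.

The variety $Y$ is a tower of projective bundles over $G\simeq\BP^3$. By the
projective bundle theorem \cite[Chapter 3]{Fu}, the Chow rings mod $2$ of $G$, $M$
and $Y$ have the presentations found in \S\ref{classsect}, with Chern classes in
place of Stiefel--Whitney classes. In particular $c_{21}(V)$ reduces to
$\prod_i(y_if+w_3)$. Its coefficient at $y_1\cdots y_7$ is $f^7$, which is nonzero
by the calculation in Proposition \ref{fourprop}. The Chow group of zero-cycles on
$Y$ is generated by a rational point, so $c_{21}(V)$ has odd degree.

The top Chern class is represented by a cycle supported on the zero scheme of any
section, whatever the dimension of that scheme \cite[Proposition 14.1]{Fu}. So the
common zero scheme of the $\sigma_i$ contains a closed point of odd degree. By
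Lemma \ref{alignlem}, this point gives a symmetric block over its residue field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fieldthm}]
Let $D$ be a quaternion division algebra over $k$. Suppose that its product is the
reduction of a map $\mu$ over $k[[\epsilon]]$ of rank at most $7$ over
$F=k((\epsilon))$. By Lemma \ref{oddlem}, $\mu$ has a symmetric block over an
extension $F'/F$ of odd degree.

Since $F$ is complete, its valuation extends uniquely to $F'$, and the degree of
the residue extension $k'/k$ divides $[F':F]$ \cite[Chapter II, \S2]{Se}. Thus
$[k':k]$ is odd. A finite extension that splits $D$ has even degree, so
$D'=D\ot_kk'$ is a division algebra.

The symmetric blocks of $\mu$ form a closed subscheme of $M$ taken over
$k[[\epsilon]]$, and $M$ is projective. By the valuative criterion of properness,
our block specializes to a symmetric block $(E,\phi)$ of $D'$. Multiplying $E$ on
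the left by a unit and adjusting $\phi$ accordingly, we may assume that $E$ has a
basis $1,x,y$. The equations of a symmetric block then give
$$
\phi(x)=x\phi(1),\qquad\phi(y)=y\phi(1),\qquad(xy-yx)\phi(1)=0 .
$$
As $\phi\neq0$, we have $\phi(1)\neq0$, and therefore $xy=yx$. So $k'[x,y]$ is a
commutative subalgebra of $D'$ of dimension at least three. But a commutative
subalgebra of a quaternion division algebra has dimension at most two. This proves
the lower bound.

If $\operatorname{char}k\neq2$, then $D$ has rank $8$ by \cite{Ly}, which gives
equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBO} A.~Bernardi, G.~Blekherman and G.~Ottaviani, \emph{On real typical
ranks}, Boll. Unione Mat. Ital. \textbf{11} (2018), 293--307.

\bibitem{BDE} B.~Biaggi, J.~Draisma and S.~Eggleston, \emph{Real subrank of
order-three tensors}, arXiv:2503.17273.

\bibitem{BCRL} D.~Bini, M.~Capovani, F.~Romani and G.~Lotti, \emph{$O(n^{2.7799})$
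complexity for $n\times n$ approximate matrix multiplication}, Inform. Process.
Lett. \textbf{8} (1979), 234--235.

\bibitem{BT} G.~Blekherman and Z.~Teitler, \emph{On maximum, typical and generic
ranks}, Math. Ann. \textbf{362} (2015), 1021--1031.

\bibitem{BM} R.~Bott and J.~Milnor, \emph{On the parallelizability of the spheres},
Bull. Amer. Math. Soc. \textbf{64} (1958), 87--89.

\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A. Shokrollahi, \emph{Algebraic
complexity theory}, Springer, 1997.

\bibitem{Ch} S.-S. Chern, \emph{On the multiplication in the characteristic ring of
a sphere bundle}, Ann. of Math. \textbf{49} (1948), 362--372.

\bibitem{FZ} C.~M. Fiduccia and Y.~Zalcstein, \emph{Algebras having linear
multiplicative complexities}, J. ACM \textbf{24} (1977), 311--331.

\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{dG75} H.~F. de Groote, \emph{On the complexity of quaternion
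multiplication}, Inform. Process. Lett. \textbf{3} (1975), 177--179.

\bibitem{dG83} H.~F. de Groote, \emph{Characterization of division algebras of
minimal rank and the structure of their algorithm varieties}, SIAM J. Comput.
\textbf{12} (1983), 101--117.

\bibitem{Ho40} H.~Hopf, \emph{Systeme symmetrischer Bilinearformen und euklidische
Modelle der projektiven R\"aume}, Vierteljschr. Naturforsch. Ges. Z\"urich
\textbf{85} (1940), 165--177.

\bibitem{Ho41} H.~Hopf, \emph{Ein topologischer Beitrag zur reellen Algebra},
Comment. Math. Helv. \textbf{13} (1941), 219--239.

\bibitem{HL} T.~D. Howell and J.-C. Lafon, \emph{The complexity of the quaternion
product}, Technical Report TR 75-245, Cornell University, 1975.

\bibitem{Hu} D.~Husemoller, \emph{Fibre bundles}, 3rd ed., Springer, 1994.

\bibitem{Ja} H.~Jain, \emph{Bounds on the real tensor rank of octonion
multiplication}, arXiv:2608.16649.

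\bibitem{Ke} M.~Kervaire, \emph{Non-parallelizability of the $n$-sphere for $n>7$},
Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 280--283.

\bibitem{LO} J.~M. Landsberg and G.~Ottaviani, \emph{New lower bounds for the border
rank of matrix multiplication}, Theory Comput. \textbf{11} (2015), 285--298.

\bibitem{Li} T.~Lickteig, \emph{Typical tensorial rank}, Linear Algebra Appl.
\textbf{69} (1985), 95--120.

\bibitem{Ly} V.~Lysikov, \emph{On bilinear algorithms for multiplication in
quaternion algebras}, arXiv:1206.5501.

\bibitem{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Princeton
University Press, 1974.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{Sti} E.~Stiefel, \emph{\"Uber Richtungsfelder in den projektiven R\"aumen
und einen Satz aus der reellen Algebra}, Comment. Math. Helv. \textbf{13} (1941),
201--218.

\bibitem{St69} V.~Strassen, \emph{Gaussian elimination is not optimal}, Numer. Math.
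\textbf{13} (1969), 354--356.

\bibitem{St83} V.~Strassen, \emph{Rank and optimal computation of generic tensors},
Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\end{thebibliography}

\end{document}
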